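# Sharp normal approximation and efficiency in exponential families on permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukherjee and Tagami proved that the pseudo-likelihood estimator in a fixed-dimensional exponential family on permutations of $[n]$ is asymptotically normal. We prove a Berry–Esseen bound of order $D/\sqrt n$ for this estimator, for the maximum likelihood estimator (MLE), and for a matrix-scaling estimator that lies within $O(1/n)$ of the MLE. Here $D$ is an effective dimension, which may grow with $n$, and the scores need not be continuous or converge. The bound is optimal in both $D$ and $n$. We also answer the question of Mukherjee and Tagami whether pseudo-likelihood is efficient: in every model of their class, it is inefficient at almost every parameter.

## 1. Introduction

### 1.1 Previous results

Let $f:[0,1]^2\to\mathbb R^L$ be continuous. One observes a single permutation of $[n]$ with law

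$$P(\pi)\propto\exp\Big(\theta\cdot\sum_{i=1}^n f(i/n,\pi(i)/n)\Big).\tag{1}$$

The choices $f=xy$ and $f=-|x-y|$ give the Mallows models for Spearman's rank correlation and Spearman's footrule.

- Mukherjee [13] proved $\sqrt n$-consistency of the pseudo-likelihood estimator (PLE) for $L=1$.
- The main theorem of Mukherjee and Tagami [15] is that the PLE is asymptotically normal for fixed $L,f,\theta$. They proved that the MLE has the same limit law at $\theta=0$. They asked whether the two estimators perform equally well for all $\theta$ [15, Remark 3].
- Duan, Lyu and Powell [9] found the exact asymptotics of the partition function, conjectured by Pal [17] (see also [12, 20]). They deduced a central limit theorem for the sufficient statistic at every $\theta$. Asymptotic normality of the MLE in a fixed model (1) follows by standard convexity arguments, and we regard it as known.

For linear statistics of a uniform permutation, the optimal rate is due to Bolthausen [3]. For the estimators, I know of no earlier Berry–Esseen bound, no result in growing dimension, and no answer to the efficiency question. This paper provides all three.

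### 1.2 Setting

Let $\Omega$ be $[n]$ or $[0,1]$, and let $u$ be the uniform probability on $\Omega^2$. Write $\|h\|_p$ for the $L^p(u)$ norm and $\|h\|=\|h\|_2$. The symbol $|\cdot|$ denotes the Euclidean or Frobenius norm.

A function is *additive* if it has the form $a(x)+b(y)$. It is *doubly centered* if it is $u$-orthogonal to all additive functions. For $z=(x,y)$ and $z'=(x',y')$, put

$$\Delta h(z,z')=h(x,y)+h(x',y')-h(x,y')-h(x',y).$$

We use the classical scaling theorem [19; 16, §4]: for bounded measurable $H$, there is a unique bounded additive $\alpha$ such that $\rho_H=e^{H+\alpha}$ is a density with uniform marginals. Let $\mu_H=\rho_Hu$. Let $\Pi_H$ be the orthogonal projection in $L^2(\mu_H)$ onto the orthogonal complement of the additive functions, so that $\Pi_0$ is double centering. Define

$$\Lambda(H)=\mu_H(H-\log\rho_H),\qquad w_H=\frac1{1+e^{\Delta H}},\qquad M_Hh(z)=\int\Delta h(z,z')\,w_H(z,z')\,d\mu_H(z').$$

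For $\Omega=[n]$ and a permutation $\pi$, write

$$Z_i=(i,\pi(i)),\qquad S_h=\sum_ih(Z_i),\qquad \nu=\frac1n\sum_i\delta_{Z_i},\qquad P_H(\pi)\propto e^{S_H}.$$

Our model is $\{P_{\theta\cdot F}:\theta\in\mathbb R^L\}$, where $F:[n]^2\to\mathbb R^L$ is an **arbitrary** array. Additive functions do not affect the law. After a linear reparametrization, every identifiable model is therefore *normalized*, meaning that $F$ is doubly centered and $u(FF^\top)=\mathrm{Id}$. Its *effective dimension* is

$$D=\max_z|F(z)|^2\ \ge L.$$

For tensor cosine bases and equal-block histograms, $D\asymp L$.

The estimators $\hat\theta_{PL},\hat\theta_{ML},\hat\theta_{SK}$ minimize the convex functions

$$\ell_{PL}=\tfrac12(\nu\otimes\nu)\log(1+e^{-\theta\cdot\Delta F}),\qquad \ell_{ML}=-\tfrac1n\log P_{\theta\cdot F}(\pi),\qquad \ell_{SK}=\Lambda(\theta\cdot F)-\theta\cdot\nu(F).$$

An estimator is set to $0$ if there is no unique minimizer. The first is the PLE of [15]. Evaluating $\ell_{SK}$ or its gradient takes one Sinkhorn scaling of an $n\times n$ matrix. This estimator is a finite-$n$ version of one in [13], and is analogous to the moment estimator of [10].

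With $H=\theta\cdot F$, and dropping the subscript $H$, put

$$I=\mu(\Pi F\,(\Pi F)^\top),\qquad A=\mu(\Pi F\,(MF)^\top),\qquad \Sigma=\mu(MF\,(MF)^\top),$$

$$V_{PL}(\theta)=A^{-1}\Sigma A^{-1},\qquad V_{ML}(\theta)=V_{SK}(\theta)=I^{-1}.$$

The same formulas make sense on $[0,1]^2$ with $f$ in place of $F$. There $A$ and $\Sigma$ are the matrices of [15], by Lemma 5(c) below.

### 1.3 New results

**Theorem 1 (Berry–Esseen bound).** For every $K$ there is $C=C(K)$ with the following property. Let $n\ge2$, let $F$ be normalized, and let $\pi\sim P_{\theta_0\cdot F}$ with $\|\theta_0\cdot F\|_\infty\le K$. Then, for each of the three estimators and every $d\ne0$,

$$\sup_t\left|P\left(\frac{\sqrt n\,d\cdot(\hat\theta-\theta_0)}{\sqrt{d^\top V(\theta_0)d}}\le t\right)-\Phi(t)\right|\le\frac{CD}{\sqrt n}.\tag{2}$$

The same bound holds with $V(\hat\theta)$ in place of $V(\theta_0)$. With probability at least $1-CD^2/n$, all three minimizers exist and are unique, and

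$$|\hat\theta_{ML}-\hat\theta_{SK}|\le C/n.$$

In particular, Wald intervals have coverage error $O(D/\sqrt n)$.

Theorem 1 contains the asymptotic normality proved in [15]. In model (1), with doubly centered and linearly independent components of $f$, the quantities $D$ and $K$ stay bounded. The arrays, viewed as step functions, converge uniformly to $f$. Hence $V$ converges to its continuum version by Lemma 5(b), and the Cramér–Wold device applies.

**Theorem 2 (sharpness).** There are absolute constants $c>0$ and $m_0$ with the following property. Suppose $m\ge m_0$, $2m$ divides $n$, and $m^2\le c\sqrt n$. Then there are a model with $L=m^2$, $D=(2m-1)^2$ and $\theta_0=0$, and a vector $d$, for which the left side of (2) is at least $cD/\sqrt n$ for all three estimators.

Thus the rate $n^{-1/2}$ is optimal in fixed dimension. Also, the condition $D=o(\sqrt n)$ for asymptotic normality cannot be weakened to $D=O(\sqrt n)$. The threshold is the one found by Portnoy [18] for independent data.

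**Theorem 3 (pseudo-likelihood is inefficient).** In model (1), let the components of $f$ be continuous, doubly centered and linearly independent. The limiting covariances satisfy $V_{PL}(\theta)\succeq V_{ML}(\theta)$, and:

(a) The set $\{\theta:V_{PL}(\theta)=V_{ML}(\theta)\}$ is closed and has Lebesgue measure zero.

(b) If $L=1$, this set has no accumulation point, and

$$\frac{V_{ML}(\theta)}{V_{PL}(\theta)}=1-c_f\theta^2+O(|\theta|^3),\qquad c_f=\frac{\min_{c\in\mathbb R}\|\Pi_0(f^2)-cf\|^2}{4\|f\|^2}>0.$$

(c) For Spearman's rank correlation and Spearman's footrule, $V_{PL}(\theta)>V_{ML}(\theta)$ for every $\theta\neq0$.

The introduction of [15] suggests that one permutation cannot suffice when the form of the score is unknown. Our estimates show that it does suffice.

**Proposition 4.** Let $\pi\sim P_H$, where $H$ is doubly centered and $\|H\|_\infty\le K$. Let $F$ be normalized, of any dimension $L$. Let $\tilde\theta$ minimize $\ell_{SK}$ over $\Theta=\{\theta:\|\theta\cdot F\|_\infty\le K\}$. Then

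$$E\|\tilde\theta\cdot F-H\|^2\le C(K)\Big(\frac Ln+\min_{\theta\in\Theta}\|\theta\cdot F-H\|^2\Big).$$

For example, take tensor polynomials of degree about $n^{1/(2s+2)}$ and $K$ large enough. By Jackson's theorem, an unknown $C^s$ score is then estimated with mean squared error $O(n^{-s/(s+1)})$.

**Conventions.** Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $K$, except in Theorem 3 and its proof. We freely replace $K$ by $K+O(1)$. The regime $K\to\infty$ is not treated.

## 2. Matrix scaling and the operator $M$

Let $\|H\|_\infty\le K$. Integrating the identity $\rho(x,y)\rho(x',y')=e^{\Delta H}\rho(x,y')\rho(x',y)$ over $(x',y')$ gives $e^{-4K}\le\rho\le e^{4K}$.

**Lemma 5.**

(a) $\|\Pi h\|\asymp\|\Pi_0h\|$, and $\|\Pi h\|_p\lesssim\|h\|_p$ for $2\le p\le\infty$.

(b) The map $H\mapsto\log\rho_H$ is real-analytic on $L^\infty$, with derivative $\Pi_H$. In particular it is Lipschitz on $\{\|H\|_\infty\le K\}$ with constant $O(1)$. The first three derivatives of $\Lambda$ are $\mu(h_1)$, $\mu(\Pi h_1\Pi h_2)$ and $\mu(\Pi h_1\Pi h_2\Pi h_3)$.

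(c) We have
$$\mu(g\,Mh)=\tfrac14(\mu\otimes\mu)(\Delta g\,\Delta h\,w)=\tfrac12(\mu\otimes\mu)(\Delta g\,\Delta h\,w(1-w)).$$
Hence $M=\Pi M\Pi$ is self-adjoint on $L^2(\mu)$, and $\mu(h\,Mh)\asymp\|\Pi h\|^2$.

(d) Let $\Omega=[n]$ and $\varphi=\Pi\varphi$. There is $h=\Pi h$ with $Mh=\varphi$, $\|h\|\lesssim\|\varphi\|$ and $\|h\|_\infty\lesssim\|\varphi\|_\infty$.

*Proof.* (a) The first claim compares the distances from $h$ to the additive functions in two equivalent norms. For the second, write $h-\Pi h=a(x)+b(y)$ with $\int b=0$. Then $\|a\|^2+\|b\|^2=\|a+b\|^2\lesssim\|h\|^2$. Also $a(x)=\int(h-b)\rho\,dy$, so $|a(x)|\lesssim\int|h(x,y)|\,dy+\|h\|$. The same argument bounds $b$.

(b) We use the implicit function theorem, as in [6]. The equation for $\alpha$ is $(\mathrm{Id}-\Pi_0)e^{H+\alpha}=1$, an analytic equation in the Banach space of bounded additive functions. Its derivative in $\alpha$ is $\beta\mapsto(\mathrm{Id}-\Pi_0)(\rho\beta)$.

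This map is injective, since pairing the image with $\beta$ gives $\mu(\beta^2)$. Since $\rho\,\Pi g$ is always doubly centered, the map has the inverse $\gamma\mapsto(\mathrm{Id}-\Pi)(\gamma/\rho)$, which is bounded by (a). So $\alpha$ is analytic in $H$.

Differentiating the equation in the direction $h$ shows that $\rho(h+\dot\alpha)$ is doubly centered. Thus $h+\dot\alpha=\Pi h$. As $\Lambda=-u(\alpha)$, we get $\dot\Lambda=-\mu(\dot\alpha)=\mu(h)$. Two more differentiations give the other formulas, because the derivative of $\Pi_Hh$ in $H$ is additive.

(c) The measure $w\,d\mu\,d\mu$ has density

$$\omega=\frac{\rho(x,y)\rho(x',y')\rho(x,y')\rho(x',y)}{\rho(x,y)\rho(x',y')+\rho(x,y')\rho(x',y)}\asymp1.$$

This density is invariant under $x\leftrightarrow x'$ and under $y\leftrightarrow y'$. Each exchange reverses the sign of $\Delta h$ and turns $w$ into $1-w$. Symmetrizing gives both identities. The last claim follows from (a) and $(u\otimes u)((\Delta h)^2)=4\|\Pi_0h\|^2$.

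(d) Existence and the $L^2$ bound follow from (c). Fix $x$, and let $r(x)$ be the $L^2$ norm of $h(x,\cdot)$. Multiply $Mh=\varphi$ by $h\rho$, integrate over $y$, and symmetrize in $y,y'$:

$$\int h\varphi\rho\,dy=\frac12\iiint(h(x,y)-h(x,y'))^2\,\omega\,dy\,dx'\,dy'+O(r(x)\|h\|).$$

Since $\int h\rho\,dy=0$, the triple integral is $\gtrsim r(x)^2$. Hence $r(x)\lesssim\|\varphi\|_\infty$. The same bound holds for columns. The equation $Mh=\varphi$ now gives $h(z)\int w(z,\cdot)\,d\mu=O(\|\varphi\|_\infty)$, and $w\asymp 1$. ∎

## 3. Estimates for the Gibbs measure

In this section $\pi\sim P_H$ with $\|H\|_\infty\le K$. Write $z\in\pi$ if $z$ is one of the $Z_i$. Put $p_z=P(z\in\pi)$ and $\xi=\nu-\mu$.

### 3.1 One- and two-point probabilities

The next lemma is a quantitative form of the approximate independence in [14]. Its induction over rows and columns is in the spirit of Barvinok [1].

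**Lemma 6.** We have $p_z=n^{-1}\rho(z)(1+O(1/n))$. If $z,z'$ share no row or column, then $P(z'\in\pi\mid z\in\pi)=p_{z'}+O(n^{-2})$.

*Proof.* Every $m\times m$ submatrix of $H$ defines a Gibbs measure on bijections from its rows to its columns. A transposition changes a weight by a factor of at most $e^{4K}$. So every one-point probability of this measure lies in $[e^{-4K}/m,\,e^{4K}/m]$.

Let $\delta_m$ be the largest difference between the probabilities of a common cell in two $m\times m$ submatrices that differ in a single row or a single column. We claim that, for $m\ge3$,

$$\delta_m\le(1-e^{-4K})\,\delta_{m-1}+Cm^{-2}.\tag{3}$$

By symmetry, suppose both have row set $\mathcal I$, and have column sets $\mathcal J\cup\{j\}$ and $\mathcal J\cup\{j'\}$. Let the common cell be $(k,l)$. Let $\alpha$ and $\alpha'$ be the laws of the rows matched to $j$ and to $j'$, respectively.

For $i\ne k$, let $g_i$ be the probability of $(k,l)$ in the submatrix $(\mathcal I\setminus\{i\})\times\mathcal J$. These numbers are $O(1/m)$ and differ from one another by at most $\delta_{m-1}$. Set $g_k$ equal to any one of them. The difference to be bounded is

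$$\sum_{i\ne k}(\alpha_i-\alpha_i')g_i=\sum_{i\in\mathcal I}(\alpha_i-\alpha'_i)g_i+O(m^{-2}).$$

The total variation distance between $\alpha$ and $\alpha'$ is at most $1-e^{-4K}$. This proves (3), and hence $\delta_m\lesssim m^{-2}$.

Now fix $z'=(k,l)$ and $i\ne k$. The numbers $P(z'\in\pi\mid\pi(i)=j)$, for $j\ne l$, are $O(1/n)$ and differ by at most $\delta_{n-1}$. Their sum with weights $p_{(i,j)}$ is $p_{z'}$, and these weights total $1-O(1/n)$. This proves the second assertion.

For $i\ne k$ and $j\ne l$, a transposition gives

$$P((i,j),(k,l)\in\pi)=e^{\Delta H((i,j),(k,l))}\,P((i,l),(k,j)\in\pi).$$

Therefore $\Delta(\log p-H)=O(1/n)$ everywhere. Averaging over the second argument shows that $e=\Pi_0(\log p-H)$ satisfies $\|e\|_\infty\lesssim1/n$. The density $np$ has uniform marginals, so $np=\rho_{H+e}$ by uniqueness of scaling. Lemma 5(b) gives the first assertion. ∎

By Lemma 6, the covariance of $1_{z\in\pi}$ and $1_{z'\in\pi}$ is $O(n^{-1})$ if $z=z'$. It is $O(n^{-2})$ for other cells in the same row or column, and $O(n^{-3})$ otherwise. Hence

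$$|E\xi(\{z\})|\lesssim n^{-3},\qquad\sum_{z'}\big|E[\xi(\{z\})\xi(\{z'\})]\big|\lesssim n^{-3}.\tag{4}$$

For $h$ with values in any Euclidean space, it follows that

$$|E\xi(h)|\lesssim\|h\|/n,\qquad E|\xi(h)|^2\lesssim\|h\|^2/n.\tag{5}$$

For real $h$ and $|t|\,\|h\|_\infty\le1$, apply (5) under $P_{H+th}$ to get $\operatorname{Var}_{H+th}S_h\lesssim n\|h\|^2$. Integrating twice gives $\log Ee^{t(S_h-ES_h)}\lesssim nt^2\|h\|^2$. The choice $t=\pm(\sqrt n\|h\|+\|h\|_\infty)^{-1}$ then yields

$$E(S_h-ES_h)^4\lesssim(\sqrt n\|h\|+\|h\|_\infty)^4.$$

Conditionally on $z\in\pi$, the rest of $\pi$ has a Gibbs law of size $n-1$, so these central moment bounds still hold. By Lemma 6, the conditioning moves $ES_h$ by $O(\|h\|_\infty)$. Since $p_z\lesssim1/n$, every deterministic family $(h_z)$ satisfies

$$E\int|\xi(h_z)|^r\,d(\nu+u)(z)\lesssim\int\Big(\frac{\|h_z\|}{\sqrt n}+\frac{\|h_z\|_\infty}n\Big)^rdu(z).\tag{6}$$

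Here $r=2$ for vector-valued $h_z$, and $r\in\{2,4\}$ for real $h_z$.

### 3.2 A Poincaré inequality

Let $(i,k)$ be uniform on $[n]^2$ and independent of $\pi$. Let $\pi'$ be obtained by exchanging $\pi(i)$ and $\pi(k)$. A prime on a statistic denotes its value at $\pi'$. Note that

$$n(\nu-\nu')(h)=\Delta h(Z_i,Z_k).\tag{7}$$

**Proposition 7.** Every statistic $\Psi$ satisfies $\operatorname{Var}\Psi\lesssim n\,E(\Psi-\Psi')^2$.

A bound of this order is proved at high temperature in [2]. Here $K$ is arbitrary. The second half of the proof is the recursion of Carlen–Carvalho–Loss [5] and Caputo [4].

*Proof.* Let $\lambda$ be the best constant in $\operatorname{Var}S_h\le\lambda\sum_zp_zh(z)^2$. We first show that

$$\lambda\le1+Cn^{-1/3}.\tag{8}$$

By (5), $\lambda\lesssim1$. So we may assume that $n$ is large and $\lambda\ge1+n^{-1/3}$.

Take an extremal $h$ with $\sum p_zh(z)^2=n$, so that $\|h\|\asymp1$. It satisfies $\operatorname{Cov}(1_{z\in\pi},S_h)=\lambda p_zh(z)$. Summing this equation shows that $p_zh(z)$ has zero sum along every row and column. Lemma 6 therefore gives

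$$\lambda h(z)=E[S_h\mid z\in\pi]=h(z)+p_zh(z)+O(1).$$

Hence $\|h\|_\infty\lesssim n^{1/3}$.

Put $t=n^{-2/3}$. For $|s|\le t$, (5) and Lemmas 5(b) and 6 give

$$\frac d{ds}\log Ee^{sS_h}=n\frac d{ds}\Lambda(H+sh)+O(1),\qquad \frac{d^2}{ds^2}\Lambda(H+sh)\le\mu_{H+sh}(h^2)\le1+Cn^{-1/3}.$$

If $\tilde S_h$ is an independent copy of $S_h$, it follows that

$$1+nt^2\lambda\le E\cosh t(S_h-\tilde S_h)=Ee^{tS_h}\,Ee^{-tS_h}\le\exp\big(nt^2(1+Cn^{-1/3})+Ct\big).$$

As $nt^2=n^{-1/3}$, this proves (8).

Now take $h(i,j)=E[\Psi\mid\pi(i)=j]-E\Psi$. Then

$$\sum_i\operatorname{Var}E[\Psi\mid\pi(i)]=\sum_zp_zh(z)^2=\operatorname{Cov}(\Psi,S_h).$$

By Cauchy–Schwarz, this quantity is at most $\lambda\operatorname{Var}\Psi$.

Put $\mathcal D(\Psi)=\sum_{i<k}E(\Psi(\pi)-\Psi(\pi\circ(i\,k)))^2$. Let $c_n$ be the best constant in $\operatorname{Var}\Psi\le c_n\mathcal D(\Psi)$, over all $\Psi$ and all $n\times n$ arrays with $\|H\|_\infty\le K$. It is finite by comparison with the uniform law. Decompose the variance by conditioning on $\pi(i)$, and sum over $i$:

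$$n\operatorname{Var}\Psi\le(n-2)c_{n-1}\mathcal D(\Psi)+\lambda\operatorname{Var}\Psi.$$

By (8), $(n-1)c_n\le(1+Cn^{-4/3})(n-2)c_{n-1}$ for large $n$. The product of these factors converges, so $c_n\lesssim1/n$. Finally, $\mathcal D(\Psi)=\frac{n^2}2E(\Psi-\Psi')^2$. ∎

**Lemma 8.** Let $q(z,z')$ take values in a Euclidean space. Let $\|q\|$ be its $L^2(u\otimes u)$ norm, and put $Q=(\xi\otimes\xi)(q)$. Then

$$E|Q-EQ|^2\lesssim\frac{\|q\|^2}{n^2}+\frac{\|q\|_\infty^2}{n^3},\qquad |EQ|\lesssim\frac1n\sup_{|a|=1}\int\max_{z'}|a\cdot q(z,z')|\,du(z).$$

In particular, $E|Q|^2\lesssim\|q\|_\infty^2/n^2$.

*Proof.* The bound on the mean follows from (4). For the variance we may assume $q$ is symmetric. Then

$$Q-Q'=2((\nu-\nu')\otimes\xi)(q)+O(\|q\|_\infty/n^2).$$

Given $\pi$, the four cells appearing in (7) have laws $\nu,\nu,u,u$. So (6) gives $E|Q-Q'|^2\lesssim\|q\|^2/n^3+\|q\|_\infty^2/n^4$. Apply Proposition 7 to each coordinate and sum. ∎

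## 4. Proof of Theorem 1

Put $\varepsilon=D/\sqrt n$. We may assume that $\varepsilon$ is smaller than a constant depending on $K$, since otherwise the theorem is trivial. Steps 1–5 treat PL and SK together, and Step 6 treats ML.

The objects $\mu,w,\Pi,M,I,A$ are taken at $\theta_0$ unless another parameter is shown. Let $G=\Delta F$, so that $|G|\le4\sqrt D$. Put $(J,\psi)=(A,MF)$ for PL and $(J,\psi)=(I,\Pi F)$ for SK. Lemma 5, applied to $a\cdot F$ for unit vectors $a$, gives

$$J\asymp\mathrm{Id},\qquad\mu(\psi\psi^\top)\asymp\mathrm{Id},\qquad\mu(\psi)=0,\qquad\|\psi\|_\infty\lesssim\sqrt D.$$

Let $s=-\nabla\ell(\theta_0)$ and $J_\pi(\theta)=\nabla^2\ell(\theta)$. For SK, $s=\xi(\psi)$ and $J_\pi(\theta)=I(\theta)$. For PL,

$$-\nabla\ell(\theta)=\tfrac12(\nu\otimes\nu)(Gw_\theta),\qquad J_\pi(\theta)=\tfrac12(\nu\otimes\nu)(GG^\top w_\theta(1-w_\theta)).$$

Put $b(z)=\int GG^\top w(1-w)\,d\mu(z')$. Substituting $\nu=\mu+\xi$ gives, for PL,

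$$s=\xi(\psi)+\tfrac12(\xi\otimes\xi)(Gw),\qquad J_\pi(\theta_0)-J=\xi(b)+\tfrac12(\xi\otimes\xi)(GG^\top w(1-w)).\tag{9}$$

Set $\sigma(\theta)^2=d^\top V(\theta)d$, $\sigma=\sigma(\theta_0)$, $v=J^{-1}d/\sigma$ and $\varphi=v\cdot\psi$. Then $|v|\asymp1$ and $\mu(\varphi^2)=1$. By Lemma 5(d), choose $h$ with

$$Mh=\varphi,\qquad\|h\|\lesssim1,\qquad\|h\|_\infty\lesssim\sqrt D.$$

Define

$$R=\sqrt D\,|s|+\sqrt D\,|\xi(\psi)|+|J_\pi(\theta_0)-J|+|\xi(FF^\top)|+|\xi(h^2)|.$$

Each term is built from linear or quadratic forms in $\xi$ with kernels of size $O(D)$. So (5), (7) and Lemma 8 give

$$ER^2\lesssim\varepsilon^2,\qquad|R-R'|\lesssim D/n.\tag{10}$$

### Step 1. Localization

Work on $\{R\le2\eta\}$, where $\eta=\eta(K)$ is small. There $\nu(FF^\top)\lesssim\mathrm{Id}$. For $\alpha,\beta\in\{\nu,u\}$ and $r\in\{2,4\}$, the uniform marginals give

$$(\alpha\otimes\beta)(|\Delta g|^r)\lesssim(\nu+u)(|g|^r),\qquad\text{and hence}\qquad(\alpha\otimes\beta)((a\cdot G)^2)\lesssim|a|^2.\tag{11}$$

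On the ball $|\theta-\theta_0|\le D^{-1/2}$ we have $\|\theta\cdot F\|_\infty\le K+1$. Between two points $\theta,\bar\theta$ of this ball, the functions $\rho$, $w$ and $1-w$ change by factors $1+O(\sqrt D|\theta-\bar\theta|)$.

The quadratic forms of $A$, $J_\pi$ and $I$ change by such factors too; for $I$, use that $a^\top Ia$ is a minimum of weighted squared norms. Also $M(a\cdot F)$ changes by $O(\sqrt D|\theta-\bar\theta||a|)$ in $L^2$. Therefore

$$\|J_\pi(\theta)-J_\pi(\bar\theta)\|_{op}+\|V(\theta)-V(\bar\theta)\|_{op}\lesssim\sqrt D\,|\theta-\bar\theta|.\tag{12}$$

Choose $c_0$ small, and then $\eta$ small. Then $J_\pi\gtrsim\mathrm{Id}$ on $B=\{|\theta-\theta_0|\le c_0D^{-1/2}\}$. Since $|s|\le RD^{-1/2}$, the convex function $\ell$ has a unique minimizer $\hat\theta$. It lies in the concentric ball of half the radius, and

$$\sqrt D\,|\hat\theta-\theta_0|\lesssim R,\qquad\|J_\pi(\hat\theta)-J\|_{op}\lesssim R,\qquad|\theta-\hat\theta|\lesssim|\nabla\ell(\theta)|\quad(\theta\in B).\tag{13}$$

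### Step 2. Linearization

Let $\tau=J^{-1}\xi(\psi)$. We claim that

$$E\big[\,|\hat\theta-\theta_0-\tau|\,;\ R\le2\eta\,\big]\lesssim D/n.\tag{14}$$

On this event $\theta_0+\tau\in B$. By (13), it suffices to bound

$$\nabla\ell(\theta_0+\tau)=(\xi(\psi)-s)+(J_\pi(\theta_0)-J)\tau+\zeta,\tag{15}$$

where $\zeta$ is the Taylor remainder.

For PL, $|a\cdot\zeta|\lesssim(\nu\otimes\nu)(|a\cdot G|(\tau\cdot G)^2)$, and we use (11). For SK, we use the third derivative of $\Lambda$ and the $L^4$ bound in Lemma 5(a). In both cases Cauchy–Schwarz gives

$$|\zeta|^2\lesssim(\nu+u)((\tau\cdot F)^4).$$

Now $\tau\cdot F(z)=\xi(h_z)$ with $h_z=F(z)^\top J^{-1}\psi$. These functions satisfy $\|h_z\|\lesssim\sqrt D$ and $\|h_z\|_\infty\lesssim D$. So (6) with $r=4$ gives $E[|\zeta|;R\le2\eta]\lesssim D/n$.

The first two terms of (15) vanish for SK. For PL, the two quadratic forms in (9) contribute $O(\sqrt D/n)$ and $O((D/n)^{3/2})$ in expectation, by Lemma 8 and (5). What remains is

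$$\xi(b)\tau=(\xi\otimes\xi)(q),\qquad q(z,z')=b(z)J^{-1}\psi(z').$$

Since $|b|\lesssim D$ and $u(\psi\psi^\top)\lesssim\mathrm{Id}$, we have $\|q\|\lesssim D$ and $\|q\|_\infty\lesssim D^{3/2}$. For a unit vector $a$,

$$\int\max_{z'}|a\cdot q(z,z')|\,du(z)\lesssim D\,(u\otimes\mu)(|a\cdot G|)\lesssim D.$$

Lemma 8 gives $E|\xi(b)\tau|\lesssim D/n$, which proves (14).

Define

$$X=\frac{\sqrt n\,d\cdot(\hat\theta-\theta_0)}\sigma,\qquad Y=\frac{\sqrt n}4(w\,\Delta h)(Z_i,Z_k),\qquad W=2E[Y\mid\pi].$$

Since $Mh=\varphi$, we have $W=\sqrt n\,\xi(\varphi)+\frac{\sqrt n}2(\xi\otimes\xi)(w\,\Delta h)$. Also $d\cdot\tau/\sigma=\xi(\varphi)$. So (5), Lemma 8 and (14) give

$$EW^2\lesssim1,\qquad E[\,|X-W|\,;\ R\le2\eta\,]\lesssim\varepsilon.\tag{16}$$

### Step 3. The effect of one transposition

Write $\|\cdot\|_*$ for the $L^2$ norm over $(i,k)$ with $\pi$ fixed. Suppose $R\le3\eta/2$, so that $R'\le2\eta$ by (10).

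Put $\hat\psi=F$ for SK, and $\hat\psi(z)=\int G(z,z')w_{\hat\theta}(z,z')\,d\nu(z')$ for PL. By (7) and $\nabla\ell_\pi(\hat\theta)=0$,

$$n\nabla\ell_{\pi'}(\hat\theta)=\Delta\hat\psi(Z_i,Z_k)+O(\sqrt D/n)=O(\sqrt D).$$

Thus $|\hat\theta-\hat\theta'|\lesssim\sqrt D/n$, by (13) for $\pi'$. By (7) and (12), the Hessian $J_{\pi'}$ equals $J_\pi(\hat\theta)+O(D/n)$ in operator norm along the segment from $\hat\theta'$ to $\hat\theta$. Therefore

$$\sqrt n(X-X')=\hat v\cdot\Delta\hat\psi(Z_i,Z_k)+O(D^{3/2}/n),\qquad\hat v=J_\pi(\hat\theta)^{-1}d/\sigma=v+O(R).$$

By (11), $\|a\cdot\Delta\hat\psi\|_*\lesssim|a|$ for all $a$. Since $D^{3/2}/n\le\varepsilon$, we obtain

$$|X-X'|\lesssim\varepsilon,\qquad\|X-X'\|_*\lesssim n^{-1/2}.\tag{17}$$

For PL, put $g_z=v\cdot G(z,\cdot)\,w(z,\cdot)$. Then

$$v\cdot\hat\psi(z)-\varphi(z)=\int v\cdot G\,(w_{\hat\theta}-w)\,d\nu(z')+\xi(g_z),$$

and $|w_{\hat\theta}-w|\lesssim R$. Let $U^2=\int\xi(g_z)^2\,d(\nu+u)(z)$. By (6), $EU^2\lesssim D/n\le\varepsilon^2$. For SK, $v\cdot\Delta\hat\psi=\Delta\varphi$ exactly, and we put $U=0$. In both cases (11) gives

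$$\|\sqrt n(X-X')-\Delta\varphi(Z_i,Z_k)\|_*\lesssim R+U+\varepsilon.\tag{18}$$

### Step 4. Truncation

Let $\kappa=1$ for (2), and $\kappa=\sigma/\sigma(\hat\theta)$ for the studentized version. By (12) and (13), $\kappa=1+O(R)$ when $R\le2\eta$. Also $|\kappa-\kappa'|\lesssim D/n$ when $R\le3\eta/2$. Define

$$T=\varepsilon^{-1}(\eta-R)_+,\qquad\tilde X=\kappa\max(-T,\min(X,T)).$$

By (10), $|T-T'|\lesssim n^{-1/2}$. If $R>3\eta/2$, then $\tilde X=\tilde X'=0$. Otherwise

$$|\tilde X-\tilde X'|\lesssim|X-X'|+|T-T'|+T|\kappa-\kappa'|\lesssim|X-X'|+n^{-1/2}.$$

In the latter case we also have $\|Y\|_*\lesssim\sqrt n$, because $(\nu+u)(h^2)\lesssim1$. By (17), there are therefore deterministic numbers $\delta\asymp\varepsilon$ and $\beta\asymp1$ such that, for **every** $\pi$,

$$|\tilde X-\tilde X'|\le\delta,\qquad E\big[\,|Y||\tilde X-\tilde X'|\ \big|\ \pi\big]\le\beta.\tag{19}$$

Let $\mathcal G=\{R\le\eta/2,\ |X|\le\eta/(4\varepsilon)\}$. By (10), (16) and Markov's inequality, $P(\mathcal G^c)\lesssim\varepsilon^2$. On $\mathcal G$ we have $\tilde X=\kappa X$, and $\tilde X'=\kappa'X'$ for all $(i,k)$. Everywhere $|\tilde X|\lesssim1/\varepsilon$. Hence

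$$E|\tilde X-W|\lesssim E[\,|X-W|+R|W|\,;\mathcal G]+E[\varepsilon^{-1}+|W|\,;\mathcal G^c]\lesssim\varepsilon.\tag{20}$$

Let $\Gamma=E[Y(\tilde X-\tilde X')\mid\pi]$, so that $|\Gamma|\le\beta$. On $\mathcal G$, write $\tilde X-\tilde X'=\kappa'(X-X')+(\kappa-\kappa')X$. Then (17) and (18) give

$$\Gamma=\tfrac14(\nu\otimes\nu)(w\,\Delta h\,\Delta\varphi)+O(R+U+\varepsilon+\varepsilon|X|).$$

The kernel $\frac14w\,\Delta h\,\Delta\varphi$ is $O(D)$, and its $\mu\otimes\mu$ integral is $\mu(\varphi\,Mh)=1$. By (5) and Lemma 8, the first term is within $O(\varepsilon)$ of $1$ in $L^2$. Also $E[|X|;\mathcal G]\lesssim1$ by (16). Therefore

$$E|\Gamma-1|\lesssim\varepsilon.\tag{21}$$

### Step 5. Stein's method

For fixed $(i,k)$, the product $P(\pi)w(Z_i,Z_k)$ is unchanged by the transposition, while $\Delta h(Z_i,Z_k)$ changes sign. So every statistic $\Psi$ satisfies

$$E[W\Psi]=E[Y(\Psi-\Psi')].\tag{22}$$

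This is a Stein coupling identity of the type studied in [8]. We finish with the standard smoothing argument of [7].

Let $N$ be standard normal, and let $\mathsf d$ be the Kolmogorov distance between $\tilde X$ and $N$. Put $\lambda=4\beta\delta$ and $g_t(x)=\lambda^{-1}\int_t^{t+\lambda}1_{x\le r}\,dr$. Then

$$\mathsf d\le\lambda+\sup_t|Eg_t(\tilde X)-Eg_t(N)|.$$

Let $f_t$ be the bounded solution of $\dot f_t(x)-xf_t(x)=g_t(x)-Eg_t(N)$, where the dot denotes $d/dx$. It satisfies $|f_t|\le1$ and $|\dot f_t|\le1$; these are the bounds for indicators in [7, Lemma 2.3], averaged over $r$. The equation then shows that, for $|y-x|\le\delta$,

$$|\dot f_t(y)-\dot f_t(x)|\le\delta\big(1+|x|+\lambda^{-1}1_{t-\delta\le x\le t+\lambda+\delta}\big).$$

By (22),

$$\begin{aligned}Eg_t(\tilde X)-Eg_t(N)={}&E[\dot f_t(\tilde X)(1-\Gamma)]+E[(W-\tilde X)f_t(\tilde X)]\\&+E\big[Y\{(\tilde X-\tilde X')\dot f_t(\tilde X)-f_t(\tilde X)+f_t(\tilde X')\}\big].\end{aligned}$$

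The first two terms are $O(\varepsilon)$, by (20) and (21). By (19), the third is at most

$$\beta\delta\big(1+E|\tilde X|+\lambda^{-1}(\lambda+2\delta+2\mathsf d)\big)\le C\varepsilon+\mathsf d/2$$

in absolute value. Hence $\mathsf d\lesssim\varepsilon$. Since $\tilde X=\kappa X$ on $\mathcal G$, both versions of (2) follow for PL and SK.

### Step 6. The MLE

We have $\nabla\ell_{ML}(\theta)-\nabla\ell_{SK}(\theta)=E_\theta\nu(F)-\mu_\theta(F)$. Applying (5) to $a\cdot F$ for every unit $a$ shows that this vector has norm $O(1/n)$, uniformly on $B$.

Work on the event $\{R\le2\eta\}$ for SK. For $\theta\in B$, strong convexity gives

$$(\theta-\hat\theta_{SK})\cdot\nabla\ell_{ML}(\theta)\ge c|\theta-\hat\theta_{SK}|^2-C|\theta-\hat\theta_{SK}|/n.$$

The right side is positive on a sphere of radius $O(1/n)$ around $\hat\theta_{SK}$, and this sphere lies in $B$. So $\ell_{ML}$ has a minimizer inside it.

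The minimizer is unique because $\ell_{ML}$ is strictly convex. Indeed, if $S_{a\cdot F}$ is constant, then $\Delta(a\cdot F)=0$ and so $a=0$. With (10), this proves the last assertion of the theorem.

On the same event, the standardized ML and SK statistics differ by $O(n^{-1/2})$. So do the studentized ones, by (12) and $|X|\lesssim\sqrt{n/D}$. Both bounds therefore transfer to the MLE. ∎

## 5. Proof of Theorem 2

Split $[n]$ into $m$ small blocks of size $n/(2m)$ and one large block of size $n/2$. Let $F$ be an orthonormal basis of the doubly centered arrays that are constant on products of blocks. Then $L=m^2$. Also $|F(i,j)|^2=\gamma(i)\gamma(j)$, where $\gamma=2m-1$ on the small blocks and $\gamma=1$ on the large one. Thus $D=(2m-1)^2$. Put $\varepsilon=D/\sqrt n$.

Let $\chi=1$ on the small blocks and $\chi=-1$ on the large one. Define the unit vector $d$ by $d\cdot F=\varphi$, where $\varphi(i,j)=\chi(i)\chi(j)$. At $\theta_0=0$ the permutation is uniform and $MF=F/2$, so all three covariances equal $\mathrm{Id}$.

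Put $g=\nu(F)\cdot F$. Then $1+g$ is the density of $\nu$ averaged over products of blocks. Let $\mathcal E$ be the event that $\sqrt D|\nu(F)|\le1/2$ and that the last assertion of Theorem 1 holds. Then $P(\mathcal E^c)\lesssim\varepsilon^2$, and $\|g\|_\infty\le1/2$ on $\mathcal E$.

On $\mathcal E$, define $\theta^*$ by $\theta^*\cdot F=\Pi_0\log(1+g)$. Then $\rho_{\theta^*}=1+g$, so $\mu_{\theta^*}$ and $\nu$ agree on block functions. It follows that $\nabla\ell_{SK}(\theta^*)=0$ and

$$\nabla\ell_{PL}(\theta^*)=-\tfrac12\mu_{\theta^*}(M_{\theta^*}F)=0.$$

So on $\mathcal E$, for all three estimators, $X=\sqrt n\,d\cdot\hat\theta$ satisfies

$$X=\sqrt n\,u(\varphi\log(1+g))+O(n^{-1/2})=W-\tfrac{\sqrt n}2Q+O\big(\sqrt n\,u(|g|^3)+n^{-1/2}\big),$$

where $W=\sqrt n\,\nu(\varphi)$ and $Q=u(\varphi g^2)$.

Hoeffding's variance formula [11] gives $E[\nu(F)\nu(F)^\top]=\mathrm{Id}/(n-1)$. Hence

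$$EQ=\frac{u(\varphi|F|^2)}{n-1}=\frac{(m-1)^2}{n-1}.$$

Moreover $Q=(\xi\otimes\xi)(q)$ with $q(z,z')=F(z)^\top u(\varphi FF^\top)F(z')$. The middle matrix has operator norm at most $1$, so $\|q\|\le m$ and $\|q\|_\infty\le D$. Lemma 8 gives $E|Q-EQ|\lesssim m/n$. By (6) and Hölder's inequality, $Eu(|g|^3)\lesssim(D/n)^{3/2}$. Therefore

$$E[\,|X-W+\beta|\,;\mathcal E]\lesssim\frac m{\sqrt n},\qquad\text{where }\beta=\frac{\sqrt n\,(m-1)^2}{2(n-1)}\asymp\varepsilon.$$

The law of $W$ is symmetric, as one sees by exchanging the two halves of the columns. Also $EW^2\le2$. Thus $E\tanh(W-\beta)\le-c_1\varepsilon$ for small $\varepsilon$, and

$$E\tanh X\le-c_1\varepsilon+C\varepsilon/m+C\varepsilon^2\le-c_1\varepsilon/2$$

when $m$ is large and $\varepsilon$ is small. Since $E\tanh N=0$, integration by parts bounds $|E\tanh X|$ by twice the left side of (2). ∎

## 6. Proof of Theorem 3

Here $\Omega=[0,1]$. Let $r_\theta=Mf-AI^{-1}\Pi f$. This is the residual of $Mf$ after projection in $L^2(\mu)$ onto the span of the components of $\Pi f$. Then $\Sigma=AI^{-1}A+\mu(r_\theta r_\theta^\top)$, so

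$$V_{PL}-V_{ML}=A^{-1}\mu(r_\theta r_\theta^\top)A^{-1}\succeq0.\tag{23}$$

Equality holds exactly when $r_\theta=0$.

**Parts (a) and (b).** By Lemma 5(b), the function $\theta\mapsto\mu_\theta(|r_\theta|^2)$ is real-analytic on $\mathbb R^L$. The claims about its zero set follow once we show that it is not identically zero.

Reparametrize so that $u(ff^\top)=\mathrm{Id}$. Choose a unit vector $a$ maximizing $u((a\cdot f)^3)$, and put $g=a\cdot f$. By the Lagrange condition, the projection of $g^2$ onto the span of the components of $f$ is $cg$ for some $c\in\mathbb R$.

Let $N_t=M_{tg}g-\frac12\Pi_{tg}g$. We have $N_0=0$ and $N_t=\Pi_{tg}N_t$, so the derivative $\dot N_0$ is doubly centered. We compute it modulo additive functions. The derivative of $\Pi_{tg}g$ is additive. The derivative of $M_{tg}g(z)$ at $t=0$ is

$$\int\Big[\tfrac12\Delta g(z,z')\,g(z')-\tfrac14\Delta g(z,z')^2\Big]du(z')=-\tfrac14g(z)^2+\text{an additive function},$$

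because $g$ is doubly centered. Thus $\dot N_0=-\frac14\Pi_0(g^2)$. Since $a\cdot r_{ta}$ is also the residual of $N_t$,

$$a\cdot r_{ta}=-\tfrac t4\big(\Pi_0(g^2)-cg\big)+O(t^2).\tag{24}$$

We claim that $\Pi_0(g^2)\ne cg$. Suppose otherwise. Then $k=g-c/2$ satisfies $k^2=\alpha(x)+\beta(y)$ with $\alpha,\beta$ continuous. After moving a constant from one to the other, both are nonnegative. There are two cases.

- Suppose $\alpha$ or $\beta$ vanishes identically. Then $k^2$ depends on one variable only, and by continuity so does $k$.
- Otherwise, the set $\{k\ne0\}=(\{\alpha>0\}\times[0,1])\cup([0,1]\times\{\beta>0\})$ is connected. Hence $k=\pm\sqrt{\alpha+\beta}$ with a single sign. Now $\int k\,dy=-c/2$ for all $x$, and $s\mapsto\int\sqrt{s+\beta(y)}\,dy$ is strictly increasing. So $\alpha$ is constant, and again $k$ depends on one variable only.

A doubly centered function of one variable is zero. This contradicts $\|g\|=1$ and proves the claim.

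By (24), $r_\theta$ is not identically zero. For $L=1$, insert (24), $I(0)=1$ and $A(0)=\frac12$ into (23). Undoing the normalization gives the expansion in (b).

**Part (c).** Only $\Delta f$ matters, so we may use the uncentered scores. Let $\theta\ne0$ and $\chi(t)=t/(1+e^t)$. Then

$$Mf(z)=\theta^{-1}\int\chi(\theta\,\Delta f(z,z'))\,d\mu(z').$$

If $r_\theta=0$, then $Mf-cf$ is additive for some $c$. So $\partial_x\partial_yMf=c\,\partial_x\partial_yf$ as distributions on the open square. We show that this fails in both models.

*Rank correlation.* For $f=xy$ we have $\Delta f=(x-x')(y-y')$. With $j(t)=(t\chi'(t))'$,

$$\partial_x\partial_yMf=\int j\big(\theta(x-x')(y-y')\big)\,d\mu(z').$$

The right side is real-analytic on all of $\mathbb R^2$. If it were constant on the square, it would be constant on $\mathbb R^2$. But $j(+\infty)=0$ and $j(-\infty)=1$. So it has different limits along $y=x$ and $y=-x$ as $x\to\infty$, a contradiction.

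*Footrule.* For $f=-|x-y|$, on the triangle $0<x<y<1$,

$$\Delta f=2(x-y')_++2(x'-y)_+-2(x'-y')_+.$$

Hence, on this triangle,

$$\partial_x\partial_yMf=-4\theta\,\chi''(2\theta(x-y))\;\mu\{x'>y,\ y'<x\}.$$

This is nonzero near the diagonal, because $\chi''(0)=-\frac12$ and $\rho>0$. But $\partial_x\partial_yf=0$ on the triangle, a contradiction. ∎

## 7. Proof of Proposition 4

Put $\mathcal B(\theta)=\Lambda(\theta\cdot F)-\Lambda(H)-\mu_H(\theta\cdot F-H)$. By Lemma 5(a,b), $\mathcal B(\theta)\asymp\|\theta\cdot F-H\|^2$ on $\Theta$. With $\xi=\nu-\mu_H$, we have $\ell_{SK}(\theta)=\mathcal B(\theta)-\theta\cdot\xi(F)+\text{const}$. Since $F$ is orthonormal, every $\theta\in\Theta$ satisfies

$$\mathcal B(\tilde\theta)\le\mathcal B(\theta)+|\xi(F)|\big(\|\tilde\theta\cdot F-H\|+\|\theta\cdot F-H\|\big).$$

Thus $\|\tilde\theta\cdot F-H\|^2\lesssim\|\theta\cdot F-H\|^2+|\xi(F)|^2$. By (5), $E|\xi(F)|^2\lesssim L/n$. ∎
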